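\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\Bdr}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dRan}{\widehat{\mathrm{dR}}{}^{\mathrm{an}}}
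\newcommand{\RGi}{R\Gamma_{\mathrm{inf}}}
\newcommand{\eh}{{\mathrm{\acute{e}h}}}
\newcommand{\pe}{{\mathrm{pro\acute{e}t}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Infinitesimal cohomology of rigid analytic spaces via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guo's two main theorems on the infinitesimal
cohomology of singular rigid spaces, over a $p$-adic field and over $\Bdr$.
The proof computes this cohomology from an ambient space that is flat but need
not be smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The singular cohomology of a complex variety $X$ has an algebraic substitute,
Grothendieck's infinitesimal cohomology \cite{Gr68}. Whatever the singularities
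of $X$, it has the following descriptions.
\begin{enumerate}[(1)]
\item If $X$ is closed in a smooth variety $Y$, it is computed by the de Rham
complex of $Y$ completed along $X$ \cite{Har75}.
\item It is computed by the Hodge-completed derived de Rham complex. This is due
to Illusie \cite{Ill72} for local complete intersections and to Bhatt
\cite{Bha12} in general.
\item It is obtained from the de Rham cohomology of smooth varieties by descent
along resolutions of singularities \cite{DB81}.
\item It is computed by the \emph{completed Amitsur complex}, whose $k$-th term
is the structure sheaf of $X^{k+1}$ completed along the diagonal. Grothendieck
proved this for smooth $X$. Bhatt \cite{Bha12} obtained the general case from his
study of derived de Rham cohomology.
\end{enumerate}

Guo \cite{Guo21} established (1)--(3) for rigid analytic spaces. He also lifted
the theory to $\Bdr$, answering a question of Bhatt--Morrow--Scholze
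\cite[Remark 13.2]{BMS}. The resulting cohomology is studied further in
\cite{Guo21b,Bos23}, and a construction by Hochschild homology is given in
\cite{Wu26}.

Our purpose is to give a simpler proof of Guo's theorems by starting from (4).
This description has a direct proof of a few lines, and it expresses infinitesimal
cohomology as a limit of coherent cohomology of the singular space itself.

\subsection{Main results}
Let $K$ be a complete non-archimedean extension of $\mathbb{Q}_p$ and let $X$ be
a rigid space over $K$. We write $\RGi(X/K)$ for the cohomology of the structure
sheaf on the infinitesimal site, filtered by the powers of the infinitesimal ideal
(Definition \ref{site}). The first result is \cite[Theorem 1.2.1]{Guo21}.

\begin{theorem}\label{main1}
The filtered complex $\RGi(X/K)$ is complete and functorial in $X$, and the
following hold.
\begin{enumerate}[label=\upshape(\roman*)]
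\item \emph{Explicit formula (Theorem \ref{resolutions}):} For a closed immersion
$X\to Y$ with ideal $I$ and with $Y$ smooth, there is a filtered isomorphism
$\RGi(X/K)\simeq R\Gamma(X,\wh\Omega^\bullet_{Y/K})$, where the completed de Rham
complex has $\Fil^n=I^{n-\bullet}\wh\Omega^\bullet_{Y/K}$.
\item \emph{Derived de Rham comparison (Theorem \ref{ddR}):} There is a natural
filtered map $R\Gamma(X,\dRan_{X/K})\to\RGi(X/K)$. It is an isomorphism of
underlying complexes, and a filtered isomorphism when $X$ is a local complete
intersection.
\item \emph{\'Eh comparison (Theorem \ref{eh}):} There is a natural filtered map
$\RGi(X/K)\to R\Gamma(X_\eh,\Omega^\bullet_\eh)$, which is an isomorphism of
underlying complexes. These complexes satisfy \'eh hyperdescent.
\item \emph{Finiteness (Proposition \ref{finite}):} For proper $X$, the complex
$\RGi(X/K)$ is perfect, with cohomology in degrees $[0,2\dim X]$.
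\item \emph{Base extension (Proposition \ref{basechange}):} If $X_0$ is proper
over a complete subfield $K_0\subset K$, then
$\RGi(X_0/K_0)\otimes_{K_0}K\to\RGi(X_{0,K}/K)$ is a filtered isomorphism.
\item \emph{Singular cohomology (Proposition \ref{basechange}):} Let $X$ be the
analytification of a proper $K$-scheme $\cX$. A field isomorphism
$K\simeq\mathbb{C}$ induces isomorphisms
$H^i_{\mathrm{inf}}(X/K)\otimes_K\mathbb{C}\simeq
H^i_{\mathrm{Sing}}(\cX(\mathbb{C}),\mathbb{C})$. They are filtered isomorphisms
for the algebraic infinitesimal filtration on the right.
\end{enumerate}
\end{theorem}

Suppose now that $K$ is algebraically closed. Let $\xi$ generate the kernel of
$\Bdr\to K$, and put $B_e=\Bdr/\xi^e$. Allowing thickenings over all the $B_e$
gives a filtered complex $\RGi(X/\Bdr)$. The second result is
\cite[Theorem 1.2.7]{Guo21}.

\begin{theorem}\label{main2}
The complex $\RGi(X/\Bdr)$ is a complete filtered module over the $\xi$-adically
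filtered ring $\Bdr$. It is functorial in $X$, and the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item \emph{Reduction to $K$ (Proposition \ref{reduction}):} The natural map
$\RGi(X/\Bdr)\otimes^L_{\Bdr}K\to\RGi(X/K)$ is a filtered isomorphism.
\item \emph{Explicit formula (Corollary \ref{formal}):} Let $X\to Y_e$ be
compatible closed immersions, with $Y_e$ smooth over $B_e$ and
$Y_{e+1}\otimes B_e=Y_e$. There is a natural filtered isomorphism
$\RGi(X/\Bdr)\simeq R\Gamma(X,\varprojlim_e\wh\Omega^\bullet_{Y_e/B_e})$.
\item \emph{Derived de Rham comparison (Theorem \ref{ddR}):} There is a natural
filtered map $R\Gamma(X,\dRan_{X/\Bdr})\to\RGi(X/\Bdr)$, which is an isomorphism
of underlying complexes.\footnote{This is the direction of the filtered map in
\cite[Corollary 7.2.6]{Guo21}. The introduction of that paper displays the
opposite arrow, with a target defined from underlying complexes. That arrow is the
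inverse of ours on underlying complexes.}
\item \emph{\'Eh hyperdescent (Proposition \ref{reduction}):} The underlying
complex of $\RGi(X/\Bdr)$ is an \'eh hypersheaf in $X$.
\item \emph{Pro-\'etale comparison (Theorem \ref{proetale}):} There is a natural
$\Bdr$-linear map $\RGi(X/\Bdr)\to R\Gamma(X_\pe,\BB^+_{\dR})$. For
quasi-compact quasi-separated $X$ it induces
\[
\RGi(X/\Bdr)[1/\xi]\simeq R\Gamma(X_\pe,\BB_{\dR}).
\]
It is $\mathrm{Gal}(K/K_0)$-equivariant if $X$ is defined over a subfield $K_0$.
\item \emph{Finiteness and torsion-freeness (Theorem \ref{free}):} For proper
$X$, each $H^i_{\mathrm{inf}}(X/\Bdr)$ is finite free over $\Bdr$, and it is zero
unless $0\le i\le 2\dim X$.
\end{enumerate}
\end{theorem}

\begin{remark}[Method]
For an immersion of $X$ into a space $Y$ that is \emph{flat} over the coefficient
ring $\Lambda$, we prove
\[
\RGi(X/\Lambda)\simeq\Tot R\Gamma(X,\wh\cO_{Y^{\bullet+1}}).
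\]
Over $K$ we may take $Y=X$. Descent for an arbitrary abstract blowup then follows
from the theorem on formal functions, applied to sheaves of principal parts. The
\'eh comparison follows by sheafifying. Over $\Bdr$ we take for $Y$ a flat lift
coming from a family over a discretely valued field. The formula then identifies
$\RGi(X/\Bdr)$ with $\RGi(X/K)[[\xi]]$ for proper $X$, which gives freeness.
The derived de Rham and pro-\'etale comparisons each reduce to a change of
variables in a power series ring.
\end{remark}

\begin{remark}[Comparison with the original proof]
The proof in \cite{Guo21} develops crystals and connections, a filtered
\v{C}ech--de Rham double complex, and the analytic cotangent complex over $B_e$.
It also quotes five substantial theorems:
\begin{itemize}
\item Bhatt's derived de Rham comparison \cite{Bha12};
\item \'eh descent for differential forms on smooth spaces
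\cite[Theorem 4.0.2]{Guo19};
\item the smooth case of the pro-\'etale comparison \cite[Theorem 13.1]{BMS};
\item the primitive comparison theorem;
\item the Hodge--Tate decomposition for singular spaces
\cite[Theorem 1.1.3]{Guo19}.
\end{itemize}
We use none of these, and we take only definitions from \cite{Guo21}.

Beyond standard algebra and coherent cohomology, we have four inputs. Three are
shared with \cite{Guo21}: resolution of singularities, the basic properties of the
pro-\'etale site, and the classical comparison over $\mathbb{C}$. The fourth is the
spreading-out theorem of Conrad--Gabber, which is needed only for Theorem
\ref{main2}(vi). Each input is stated where it is used. We do not treat the further
results of \cite{Guo21} on general crystals and on Hodge--de Rham degeneration.
\end{remark}

\begin{remark}[Sources of the ideas]
Linearization and its Poincar\'e lemma are due to Grothendieck \cite{Gr68}. We
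follow \cite[\S\S6--7]{BO78}; a detailed filtered treatment for schemes in
characteristic zero is in \cite{Liu26}. The formula for flat $Y$ is an analytic
version of Bhatt's, and the d\'evissage that proves it resembles the one in
\cite[\S3]{Bha12}. Formal functions are applied to smooth ambient spaces in
\cite[II.4]{Har75} and \cite{Guo21}, and to singular schemes in pro-cdh descent
\cite{Mor16}. Lemma \ref{surjection} is a theorem of Bhatt and Illusie, which we
reprove in the spirit of Feigin--Tsygan \cite{FT85}. The map in Theorem \ref{ddR}
is modelled on \cite[VIII.2]{Ill72}. Period rings are viewed as thickenings in
\cite[\S5]{Yao19}, \cite[\S7.3]{Guo21} and \cite[\S7.2]{Guo21b}, and our local
calculation with them adapts \cite[\S6]{Sch13}. For smooth spaces, freeness is
deduced from spreading out in \cite[\S13]{BMS}.
\end{remark}

\subsection{Summary of sections}
Section \ref{sec:sites} recalls the sites and computes the cohomology of a
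linearized sheaf. Section \ref{sec:coh} gives the two formulas for infinitesimal
cohomology, one for smooth and one for flat ambient spaces. Section \ref{sec:ddR}
treats derived de Rham cohomology, and is not used afterwards. Section
\ref{sec:eh} proves descent and completes Theorem \ref{main1}. Section
\ref{sec:Bdr} completes Theorem \ref{main2}.

Rigid spaces are adic spaces locally of topologically finite type \cite{Hu96}, and
their differentials are continuous. Complexes are objects of derived
$\infty$-categories, and $\Tot$ denotes the limit of a cosimplicial object. For
$n\le0$, the $n$-th power of an ideal is the unit ideal and $\Fil^n=\Fil^0$.

\section{Infinitesimal geometry}\label{sec:sites}
This section treats all coefficient rings at once. From now on $X$ is a rigid
space over $K$. The ring $\Lambda$ is either $K$, with $\xi=0$, or one of $B_e$ and
$\Bdr$ when $K$ is algebraically closed. Put $\Lambda_e=\Lambda/\xi^e$.

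\subsection{Infinitesimal sites}
A \emph{$\Lambda$-space} is a sequence $Y=(Y_e)$ of rigid spaces over the rings
$\Lambda_e$, with identifications $Y_{e+1}\otimes\Lambda_e=Y_e$. Products, coherent
sheaves, differentials, smoothness and flatness are understood levelwise, relative
to $\Lambda_e$.

Let $X\to Y$ be a locally closed immersion with ideal $I$. Since $\xi\in I$, the
$m$-th infinitesimal neighborhood $Y^{[m]}$ of $X$ in $Y_e$ is independent of
$e>m$. For a coherent sheaf $E$ on $Y$, let $\wh E=\varprojlim_m E/I^mE$, viewed as
a sheaf on $X$.

\begin{definition}\label{site}
A \emph{thickening} over $X$ is a map of rigid spaces $U\to X$ together with a
closed immersion $U\to T$ over some $\Lambda_e$ whose ideal $\cJ_T$ is locally
nilpotent. Thickenings $(U,T)$ form the \emph{big infinitesimal site}, with
coverings given by open coverings of $T$. Those for which $U$ is open in $X$ form
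the \emph{small infinitesimal site}. On either site, the sheaf
$\cO\colon(U,T)\mapsto\cO(T)$ is filtered by the ideals
$\cJ^n\colon(U,T)\mapsto\cJ_T^n(T)$. Its filtered cohomology on the small site is
$\RGi(X/\Lambda)$.
\end{definition}

The cohomology of a sheaf on an object $(U,T)$ is that of its restriction to the
space $T$. The site of an open subspace $V\subset X$ is a localization of the site
of $X$. Hence, for either site, cohomology is a hypersheaf in $V$, and natural maps
can be constructed and tested on affinoids.

\subsection{Linearization}
Fix an immersion $X\to Y$ into any $\Lambda$-space, and a coherent sheaf $E$ on
$Y$.

\begin{construction}
For a thickening $(U,T)$, the map $U\to T\times Y$ is an immersion. Pull $E$ back
to $T\times Y$, complete along $U$, and let $L_Y(E)(U,T)$ be the group of global
sections. This defines a sheaf of $\cO$-modules $L_Y(E)$. We filter it by the powers
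of the ideal of $U$ in $T\times Y$.
\end{construction}

\begin{lemma}\label{linearization}
On either site, pullback of sections identifies $R\Gamma(X,I^n\wh E)$ with the
cohomology of $\Fil^nL_Y(E)$.
\end{lemma}
\begin{proof}
Let $D$ be the colimit of the sheaves represented by the $(X,Y^{[m]})$. A section
of $D$ over $(U,T)$ is a map $g\colon T\to Y$ extending $U\to X\to Y$. Let $j$ be the
localization morphism at $D$, and define a sheaf over $D$ by
$\mathcal E(U,T,g)=\Gamma(T,\cJ_T^n\,g^*E)$.

For affinoid $T$, the product $(U,T)\times D$ is the colimit of the infinitesimal
neighborhoods of $U$ in $T\times Y$. These are finite over $T$, hence affinoid. The
sections of $\mathcal E$ on them form a surjective system with limit
$\Fil^nL_Y(E)(U,T)$. Therefore $Rj_*\mathcal E=\Fil^nL_Y(E)$, and the cohomology of
this sheaf is
\[
R\Gamma(D,\mathcal E)=R\varprojlim_{m\ge n}R\Gamma(X,I^nE/I^mE)
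=R\Gamma(X,I^n\wh E).\qedhere
\]
\end{proof}

\section{Cohomology via ambient spaces}\label{sec:coh}
We now resolve the structure sheaf by linearized sheaves in two ways.

\subsection{Two resolutions}
For any immersion $X\to Y$ there are maps of complexes of sheaves
\begin{equation}\label{eq:two}
\cO\longrightarrow L_Y(\Omega_Y^\bullet),\qquad
\cO\longrightarrow L_{Y^{\bullet+1}}(\cO).
\end{equation}
The first target is the completed relative de Rham complex of $T\times Y$ over $T$.
Its $n$-th filtration step is $\Fil^{n-i}L_Y(\Omega^i_Y)$ in degree $i$. The second
target comes from the diagonal immersions $X\to Y^{k+1}$. By Lemma
\ref{linearization} we obtain maps
\[
\rho_Y\colon\RGi(X/\Lambda)\to R\Gamma(X,\wh\Omega_Y^\bullet),\qquad
\alpha_Y\colon\RGi(X/\Lambda)\to\Tot R\Gamma(X,\wh\cO_{Y^{\bullet+1}}),
\]
and likewise for the big site. The map $\rho_Y$ is filtered.

\begin{theorem}\label{resolutions}
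The following hold for both sites.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $Y$ is smooth, then $\rho_Y$ is a filtered isomorphism.
\item If $Y$ is flat, then $\alpha_Y$ is an isomorphism of underlying complexes.
\end{enumerate}
\end{theorem}

We first record the Poincar\'e lemma in the form we need.

\begin{lemma}\label{poincare}
Let $J$ be an ideal in a $\mathbb{Q}$-algebra $C$, and let $z$ be any set of
variables. Filter $C$ by $J^n$ and $\Omega^\bullet_{C[z]/C}$ by
$(J,z)^{n-\bullet}\Omega^\bullet_{C[z]/C}$. Then $C\to\Omega^\bullet_{C[z]/C}$ is a
filtered homotopy equivalence. It remains one modulo $\Fil^n$ and after
completion.
\end{lemma}
\begin{proof}
Give $z_i$ and $dz_i$ weight one. In weight $w$, the subcomplex $\Fil^n$ consists of
the forms with coefficients in $J^{n-w}$. For $w>0$, contraction with
$w^{-1}\sum z_i\,\partial/\partial z_i$ is a contracting homotopy that preserves it.
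\end{proof}

\begin{proof}[Proof of Theorem \ref{resolutions}]
It suffices to examine the maps \eqref{eq:two} on a sufficiently small affinoid
thickening $(U,T)=(\Spa C/J,\Spa C)$ over $\Lambda_e$. We may assume that $U$ maps
into an affinoid open of $Y_e$, and we replace $Y$ by that open.

(i) We may assume that $Y$ has \'etale coordinates $y=(y_1,\dots,y_d)$. The induced
\'etale map identifies the infinitesimal neighborhoods of $U$ in $T\times Y$ and in
$T\times\mathbb{A}^d$. Thus
\begin{equation}\label{eq:coordinates}
L_Y(\cO)(U,T)=\text{the completion of $C[y]$ along }\ker(C[y]\to C/J).
\end{equation}
Subtract from each $y_i$ a lift to $C$ of its image in $C/J$, and apply Lemma
\ref{poincare}.

(ii) Put $C^k=L_{Y^{k+1}}(\cO)(U,T)$. This is a completion of the noetherian ring
$\cO(T\times Y^{k+1})$, so it is flat over $C$.\footnote{Flatness is stable under
base change of rigid spaces. Indeed, the local criterion allows us to replace $C$
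by its artinian quotients, and for these the completed tensor product is the
ordinary one.} We have $C^\bullet/JC^\bullet=L_{Y^{\bullet+1}}(\cO)(U,U)$. The map
$f\colon U\to Y$ gives an extra degeneracy
\[
(u,y_0,\dots,y_k)\longmapsto(u,f(u),y_0,\dots,y_k)
\]
of $U\times Y^{\bullet+1}$ over $U$, which respects the embedded copies of $U$. So
$C/J\to C^\bullet/JC^\bullet$ is a $C/J$-linear homotopy equivalence. It follows that
$M\to M\otimes_CC^\bullet$ is a quasi-isomorphism whenever $JM=0$. Since the $C^k$
are flat, this property of $M$ is stable under extensions. Since $J$ is nilpotent,
it holds for $M=C$.
\end{proof}

\subsection{First consequences}

\begin{corollary}\label{formal}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item The two sites have the same filtered cohomology. Hence $\RGi(X/\Lambda)$ is
functorial in $X$, and $\rho_Y$ and $\alpha_Y$ are natural in $X\to Y$.
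\item The filtration is complete. The underlying complex is unchanged when $X$ is
replaced by $X_{\mathrm{red}}$.
\item We have $\RGi(X/\Bdr)=R\varprojlim_e\RGi(X/B_e)$ as filtered complexes. This
complex is derived $\xi$-complete, and Theorem \ref{main2}(ii) holds.
\end{enumerate}
\end{corollary}
\begin{proof}
Locally $X$ embeds in a polydisc $Y$, and both sites give
$R\Gamma(X,\wh\Omega_Y^\bullet)$. The big site is functorial in $X$ by composition,
which proves (i). Both assertions of (ii) are clear for $\wh\Omega^\bullet_Y$.
Finally, let $Y$ be any smooth $\Bdr$-space containing $X$. The complete filtered
complexes $\wh\Omega_Y^\bullet$ and $\wh\Omega^\bullet_{Y_e}$ agree modulo $\Fil^n$
when $e\ge n$. So the first is both the limit and the derived limit of the second
over $e$, which gives (iii).
\end{proof}

\section{Derived de Rham cohomology}\label{sec:ddR}
In this section $R$ is $K$ or $B_e$. Accordingly, $\mathfrak o$ is $\cO_K$ or
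$\mathrm{A_{inf}}/\xi^e$. We write $\dR$ for Illusie's algebraic derived de Rham
complex, with its Hodge filtration.

\subsection{Definition and two algebraic lemmas}

\begin{definition}[{\cite[\S\S5.3, 5.4, 7.2]{Guo21}}]
Let $A$ be an affinoid $K$-algebra. A \emph{model} of $R\to A$ is a map
$R_0\to A_0$ of rings of definition that are topologically of finite type over
$\mathfrak o$. The complete filtered complex $\dRan_{A/R}$ is defined by
\[
\dRan_{A/R}/\Fil^n=\colim_{R_0\to A_0}\ (\dR_{A_0/R_0}/\Fil^n)^\wedge_p[1/p],
\]
where the completion is derived. The associated filtered hypersheaf on $X$ is
$\dRan_{X/R}$, and $\dRan_{X/\Bdr}=R\varprojlim_e\dRan_{X/B_e}$.
\end{definition}

Models are automatically topologically of finite presentation, as \cite{Guo21}
requires, by the first paragraph of the next proof.

\begin{lemma}[cf.\ {\cite[\S7.1]{GR}}]\label{pcomplete}
Let $P_0\to A_0$ be a surjection of $p$-torsionfree algebras topologically of finite
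type over $\mathfrak o$. Then the derived exterior powers of
$\mathbb{L}_{A_0/P_0}$ are derived $p$-complete.
\end{lemma}
\begin{proof}
A finitely generated $p$-torsionfree module $M$ over
$\mathfrak o\langle T_1,\dots,T_d\rangle$ is finitely presented. For
$\mathfrak o=\cO_K$ this is in \cite[\S1]{BL93}. In the other case we argue as in
\cite[Lemma 13.4]{BMS}, by induction on an integer $r$ with $\xi^rM=0$. The image of
$M$ in $(M/\xi)[1/p]$ is finitely presented by the first case. The kernel is
therefore finitely generated, and it is killed by $\xi^{r-1}$.

It follows that $A_0$ has a resolution by finite free $P_0$-modules, so it is
pseudo-coherent. Build a simplicial resolution of the $P_0$-algebra $A_0$ by
attaching cells of dimension $1,2,\dots$ in turn. Attaching a cell of dimension
$k\ge1$ preserves pseudo-coherence over $P_0$, because
$L\mathrm{Sym}^r(\mathbb{Z}[k])$ is pseudo-coherent and $r$-connective. So at each
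stage the homotopy group to be killed is finitely generated, and finitely many
cells of each dimension suffice. Thus $\mathbb{L}_{A_0/P_0}$ and its exterior powers
are pseudo-coherent over the $p$-complete ring $P_0$, hence derived $p$-complete.
\end{proof}

\begin{lemma}\label{surjection}
Let $P$ be a noetherian $\mathbb{Q}$-algebra and $A=P/I$. There is a $P$-linear
isomorphism $R\varprojlim_n\dR_{A/P}/\Fil^n\simeq\wh P$ that preserves $1$, where
$\wh P$ is the $I$-adic completion. If $I$ is locally generated by a regular
sequence, then the unit identifies $\dR_{A/P}/\Fil^n$ with $P/I^n$.
\end{lemma}
\begin{proof}
In characteristic zero, $\dR_{A/P}$ can be computed from a free commutative dg
resolution. Choose a Koszul--Tate resolution $(P[x_a],\delta)$ of $A$, with finitely
many generators in each negative degree. Then $\dR_{A/P}$ is the algebra
$\Omega=P[x_a,dx_a]$ with differential $D=d+\delta$, where
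$\deg dx_a=\deg x_a+1$. Since $Dx_a=dx_a+\delta x_a$, the elements $x_a$ and $Dx_a$
also generate $\Omega$ freely. So $\Omega$ is the symmetric algebra of a
contractible complex, and $P\to\Omega$ is a quasi-isomorphism.

Let $x_1,\dots,x_r$ be the generators of the resolution in degree $-1$. Put
$y_j=dx_j$ and $f_j=\delta x_j$, so that $I=(f_1,\dots,f_r)$. Then $\Omega$ is a
complex of finite free modules over its degree zero part $P[y]$. Its only cohomology
is $P[y]/(y_j+f_j)_j$. A monomial of degree $-q$ involves at most $q$ generators
other than the $y_j$, so in each degree the Hodge completion is the $y$-adic
completion. Since $P[y]\to P[[y]]$ is flat, the Hodge completion is
\[
\Omega\otimes_{P[y]}P[[y]]\simeq P[[y]]/(y_j+f_j)_j=\wh P.
\]

The last assertion is local on $\operatorname{Spec}P$, so we may take the resolution
to be a Koszul complex. Each Hodge graded piece of $\Omega$ is then a sum of copies
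of that resolution. Hence $\Omega/\Fil^n$ has cohomology only in degree zero, where
it is $P[y]/((y)^n+(y_j+f_j)_j)=P/I^n$.
\end{proof}

\subsection{Comparison with infinitesimal cohomology}

\begin{theorem}\label{ddR}
There is a natural filtered map
$R\Gamma(X,\dRan_{X/\Lambda})\to\RGi(X/\Lambda)$, which is an isomorphism of
underlying complexes. It is a filtered isomorphism if $\Lambda=K$ and $X$ is a local
complete intersection.
\end{theorem}
\begin{proof}
We treat $X=\Spa A$ and $\Lambda=R$, functorially in both. The general case follows
by sheafifying and, for $\Bdr$, by Corollary \ref{formal}(iii).

Consider pairs $(R_0,S)$, where $R_0$ is as above and $S\subset A^\circ$ is a finite
set for which $P=R\langle T_s\rangle_{s\in S}\to A$ is surjective. Let $I$ be the
kernel, and let $A_0$ be the image of $P_0=R_0\langle T_s\rangle$. These pairs form a
directed set, and every model arises from one of them.

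\emph{Step 1: removing the $p$-completion.} For a polynomial algebra $Q$ over $P_0$,
let $\Omega^\bullet_Q$ be its de Rham complex over $R_0$ modulo the relations
$df=\sum_s(\partial f/\partial T_s)\,dT_s$ for $f\in P_0$. Thus $\Omega^1_Q$ is free on
the $dT_s$ and the differentials of the polynomial variables. We use the same
notation over $P$. Let $Q_\bullet$ be the standard simplicial resolution of $A_0$ over
$P_0$. The map
\[
\dR_{A_0/R_0}/\Fil^n=|\dR_{Q_\bullet/R_0}/\Fil^n|\longrightarrow
|\Omega^{<n}_{Q_\bullet}|
\]
is an isomorphism modulo $p$, because each $Q_k/p$ is a polynomial algebra over
$R_0/p$. Filter the target by the degree of forms and by the number of factors
$dT_s$. The graded pieces of this finite filtration are shifts of
$\Omega^i_{P_0}\otimes L{\wedge^j}\mathbb{L}_{A_0/P_0}$. By Lemma \ref{pcomplete} the
target is derived $p$-complete, so it is the $p$-completion of the source.

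Now invert $p$, and again write $Q_\bullet$ for the resulting resolution of $A$ over
$P$. We obtain
\[
\dRan_{A/R}/\Fil^n=\colim_{(R_0,S)}|\Omega^{<n}_{Q_\bullet}|.
\]

\emph{Step 2: the transition maps are isomorphisms.} The same filtration shows that
$|\Omega^{<n}_{Q_\bullet}|$ does not depend on the resolution of $A$ over $P$.
Enlarging $S$ replaces $P$ by $P'=P\langle T\rangle$, for a finite set of new variables
$T$. The map $P[T]\to P'$ is flat, and $A\otimes_{P[T]}P'=A$. Choose $Q_\bullet$ to be
a resolution over $P[T]$. Then $Q'_\bullet=Q_\bullet\otimes_{P[T]}P'$ is a resolution
over $P'$. Both $\Omega^i_{Q_\bullet}$ and $\Omega^i_{Q'_\bullet}$ map
quasi-isomorphically to $\Omega^i_{Q_\bullet}\otimes_{Q_\bullet}A$, which proves the
claim.

\emph{Step 3: the comparison.} Let $J_k=\ker(Q_k\to A)$, and consider
\begin{equation}\label{eq:zigzag}
\Omega^{<n}_{Q_k}\longrightarrow
\Omega^\bullet_{Q_k}/J_k^{n-\bullet}\Omega^\bullet_{Q_k}
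\longleftarrow\Omega^\bullet_P/I^{n-\bullet}\Omega^\bullet_P.
\end{equation}
Since $P\to A$ is surjective, the variables of $Q_k$ can be translated into $J_k$.
So the second arrow is a quasi-isomorphism by Lemma \ref{poincare}. Its source is
$\RGi(X/R)/\Fil^n$ by Theorem \ref{resolutions}. Take the geometric realization in
$k$, the colimit over $(R_0,S)$, and the limit over $n$. This gives the required
filtered map. It is functorial because \eqref{eq:zigzag} is functorial in
$(A,R_0,S)$.

By Step 2 we may test this map for one pair $(R_0,S)$. Filter \eqref{eq:zigzag} by
the number of factors $dT_s$, which is at most $|S|$. On the $i$-th graded piece the
map is $\Omega^i_P[-i]\otimes_Pc_{n-i}$, where
\[
c_n\colon\dR_{A/P}/\Fil^n\longrightarrow P/I^n
\]
is $P$-linear and preserves $1$. By Lemma \ref{surjection}, the limit of the $c_n$ is
a $P$-linear endomorphism of $\wh P$ that preserves $1$. It is the identity modulo
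every $I^n$, hence the identity. If $R=K$ and $X$ is a local complete intersection,
then $I$ is locally generated by a regular sequence, and the same lemma shows that
each $c_n$ is an isomorphism.
\end{proof}

\section{\'Eh descent}\label{sec:eh}
Here we finish the proof of Theorem \ref{main1}. Write $F(X)$ for the underlying
complex of $\RGi(X/K)$.

We use the following standard facts. Coherent cohomology satisfies \'etale descent,
and on a proper space it vanishes above the dimension \cite{dJvdP}. Let
$f\colon X'\to\Spa A$ be proper and let $G$ be coherent on $X'$. Then $H^q(X',G)$ is a
finite $A$-module whose associated sheaf is $R^qf_*G$. For completions along an ideal
of $A$, the theorem on formal functions gives
\begin{equation}\label{eq:formalfunctions}
R\Gamma(X',\wh G)=R\Gamma(X',G)\otimes_A\wh A;
\end{equation}
see \cite{Kie67} for both statements. Coherent cohomology of proper maps also commutes
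with extension of the ground field and with analytification
\cite[Appendix A.1]{Con06}.

\subsection{Descent for abstract blowups}
Let $\Delta$ be the ideal of the diagonal in $X^{k+1}$. The sheaf of principal parts
\[
\cP^{k,m}_X=\cO_{X^{k+1}}/\Delta^{m+1}
\]
is a coherent $\cO_X$-module through the first projection. Its formation commutes
with \'etale pullback.

Let $Z\subset X$ be a closed subspace. Its ideal in $X^{k+1}$ is generated by $\Delta$
and by its ideal in the first factor. Since $X$ is flat over $K$, Theorem
\ref{resolutions}(ii) applies to $Z\to X$. It gives, naturally in the pair,
\begin{equation}\label{eq:parts}
F(Z)=\Tot R\varprojlim_m R\Gamma\bigl(X,(\cP^{\bullet,m}_X)^\wedge_Z\bigr).
\end{equation}
The case $Z=X$ shows that $F$ satisfies \'etale descent.

\begin{theorem}\label{excision}
Let $f\colon X'\to X$ be a proper map that is an isomorphism outside a closed subspace
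$Z\subset X$, and put $Z'=X'\times_XZ$. Then the following square is cartesian:
\[
\xymatrix{F(X)\ar[r]\ar[d]&F(X')\ar[d]\\F(Z)\ar[r]&F(Z').}
\]
\end{theorem}
\begin{proof}
We may assume $X=\Spa A$. Apply \eqref{eq:parts} to the closed subspaces $X,Z$ of $X$
and $X',Z'$ of $X'$. It suffices to treat the resulting square for fixed $k$ and $m$.
Its top row is the $A$-linear map
\[
R\Gamma(X,\cP_X^{k,m})\longrightarrow R\Gamma(X',\cP_{X'}^{k,m}).
\]
By \eqref{eq:formalfunctions}, its bottom row is obtained by tensoring with the
completion $\wh A$ along $Z$. The cohomology modules of the cone of the top row are
finite and supported on $Z$, because $f$ is an isomorphism elsewhere. Tensoring with
the flat algebra $\wh A$ therefore does not change this cone.
\end{proof}

\subsection{Hyperdescent and the \'eh comparison}
The \'eh topology \cite[\S2]{Guo19} is generated by \'etale coverings, universal
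homeomorphisms, and blowup coverings $\mathrm{Bl}_ZX\sqcup Z\to X$. Universal
homeomorphisms of rigid spaces are finite (loc.\ cit.). The complex
$\Omega^\bullet_\eh$ is the sheafification of the de Rham complex, filtered by the
subcomplexes $\Omega^{\ge n}_\eh$.

We use resolution of singularities in the following form
\cite[Theorem 5.2.2]{Tem12}. A reduced quasi-compact rigid space $X$ admits a finite
sequence of blowups $X'\to X$, with centers over the singular locus $Z$, such that
$X'$ is smooth. Both $Z$ and its preimage have smaller dimension than $X$. By
induction on the dimension, every quasi-compact rigid space has a finite \'eh covering
by smooth affinoids.

\begin{theorem}\label{eh}
The functor $F$ is an \'eh hypersheaf. The natural filtered map
\[
\RGi(X/K)\xrightarrow{\ \rho_X\ }R\Gamma(X,\Omega_X^\bullet)\longrightarrow
R\Gamma(X_\eh,\Omega^\bullet_\eh)
\]
is an isomorphism of underlying complexes.
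\end{theorem}
\begin{proof}
A sheaf with values in $D^{\ge0}(K)$ is a hypersheaf. So it suffices to check
\v{C}ech descent for the generating coverings and their base changes. \'Etale
coverings were treated above.

For blowups we use the usual argument (cf.\ \cite{Voe10}). In the situation of Theorem
\ref{excision}, which is stable under base change, let $N_\bullet$ be the \v{C}ech
nerve of $X'\sqcup Z\to X$. Put $G(V)=\Tot F(N_\bullet\times_XV)$. Both $F$ and $G$ send
the square formed by $X,X',Z,Z'$ to a cartesian square. The map $F\to G$ is an
isomorphism on $X'$, $Z$ and $Z'$, where the covering has a section. Hence it is an
isomorphism on $X$.

We claim that $F$ inverts every universal homeomorphism $X'\to X$, which implies
descent for such maps. We may assume that $X$ is affinoid, and by Corollary
\ref{formal}(ii) that both spaces are reduced. In characteristic zero the map is then
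an isomorphism outside a nowhere dense closed subspace $Z$. Theorem \ref{excision}
reduces the claim to $Z'\to Z$, and we conclude by induction on the dimension.

Finally, $\rho_X$ is an isomorphism for smooth $X$, and smooth spaces cover every
rigid space. So $\rho$ becomes an isomorphism after \'eh hypersheafification. This
operation leaves $F$ unchanged and turns $R\Gamma(-,\Omega^\bullet)$ into \'eh de Rham
cohomology.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{finite}
If $X$ is proper of dimension $d$, then $F(X)$ has finite-dimensional cohomology,
concentrated in degrees $[0,2d]$.
\end{proposition}
\begin{proof}
For smooth $X$, use the Hodge--de Rham spectral sequence. In general we may assume
that $X$ is reduced, and we apply Theorem \ref{excision} to a resolution. This gives
exact sequences
\[
H^{i-1}F(Z')\to H^iF(X)\to H^iF(X')\oplus H^iF(Z)
\]
with $X'$ smooth and $\dim Z,\dim Z'<d$. Now use induction on $d$.
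\end{proof}

\subsection{Base extension and analytification}
Extension of the ground field and analytification carry thickenings to thickenings.
They commute with fiber products and infinitesimal neighborhoods, and they preserve
smooth embeddings. They thus induce morphisms of infinitesimal topoi, and pullback
maps compatible with $\rho_Y$. For schemes we use thickenings locally of finite type.
This does not affect the cohomology, since Theorem \ref{resolutions} holds for
schemes, with the same proof, with or without this restriction.

\begin{proposition}\label{basechange}
Let $X_0$ be a proper rigid space over a complete subfield $K_0\subset K$, and let
$\cX$ be a proper $K$-scheme. Then the maps
\[
\RGi(X_0/K_0)\otimes_{K_0}K\to\RGi(X_{0,K}/K),\qquad
\RGi(\cX/K)\to\RGi(\cX^{\mathrm{an}}/K)
\]
are filtered isomorphisms.
\end{proposition}
\begin{proof}
The direct image of $\cJ^n/\cJ^{n+1}$ on a space $X$ is a complex of $\cO_X$-modules.
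By Theorem \ref{resolutions}(i), it is locally the bounded coherent complex
$(I^{n-\bullet}/I^{n+1-\bullet})\otimes\Omega^\bullet_Y$. Its formation commutes with
field extension and analytification, because these operations are flat on $Y$. By
the corresponding facts for coherent cohomology, both maps are isomorphisms modulo
each $\Fil^n$. Completeness now settles the second map.

For the first map, put $V_n=\RGi(X_0/K_0)/\Fil^n$. The spaces $H^i(V_n)$ are
finite-dimensional, so they form a Mittag-Leffler system. Its limit is
$H^i_{\mathrm{inf}}(X_0/K_0)$, which is finite-dimensional by Proposition
\ref{finite}. The system is therefore pro-isomorphic to a constant one. Hence
$R\varprojlim V_n$ commutes with $\otimes_{K_0}K$, and the first map is an isomorphism
on underlying complexes as well.
\end{proof}

The infinitesimal cohomology of a scheme of finite type over $\mathbb{C}$ is
canonically its singular cohomology. This is the theorem of Deligne and Hartshorne;
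see \cite[IV.1]{Har75}, and \cite[Theorem 1.1.1]{Liu26} for this formulation.
Together with the proposition it gives Theorem \ref{main1}(vi), and Theorem
\ref{main1} is proved.

\section{Cohomology over $\Bdr$}\label{sec:Bdr}
In this section $K$ is algebraically closed and $B=\Bdr$. It remains to prove parts
(i), (iv), (v) and (vi) of Theorem \ref{main2}. Since $K$ has characteristic zero,
every subfield of $B$ lies in a coefficient field, and a coefficient field gives an
isomorphism of abstract rings $B\simeq K[[\xi]]$.

\subsection{Reduction and descent}

\begin{proposition}\label{reduction}
Restriction to thickenings over $K$ induces a filtered isomorphism
$\RGi(X/B)\otimes^L_BK\simeq\RGi(X/K)$. The underlying complex of $\RGi(X/B)$ is an
\'eh hypersheaf in $X$.
\end{proposition}
\begin{proof}
The $n$-th step of the filtered tensor product is the cone of
$\xi\colon\Fil^{n-1}\to\Fil^n$. So the first assertion is local, and we embed $X$ in a
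polydisc. Fix $m\ge1$ and $e\ge m$. Let $I\subset P=B_e\langle T_1,\dots,T_d\rangle$ be
the ideal of $X$, and use a bar for images modulo $\xi$. We claim that
\[
0\to P/I^{m-1}\xrightarrow{\ \xi\ }P/I^m\to\bar P/\bar I^m\to0
\]
is exact. This can be checked after completing at each maximal ideal. There $P$ becomes
$B_e[[z]]\simeq K[[z]][\xi]/\xi^e$, and $I$ becomes $(\xi,\bar I)$. So $P/I^m$ becomes
$\bigoplus_{j<m}\xi^jK[[z]]/\bar I^{m-j}$, and the claim is clear. These sequences and
their limit over $m$ give the first assertion, by Theorem \ref{resolutions}(i).

Hyperdescent for derived $\xi$-complete complexes can be checked modulo $\xi$. So the
second assertion follows from Theorem \ref{eh}.
\end{proof}

\subsection{Comparison with pro-\'etale cohomology}
Write $\BB=\BB^+_{\dR}$. We use three basic facts about the pro-\'etale site.
\begin{enumerate}[(P1)]
\item Affinoid perfectoid objects $W$ form a basis of $X_\pe$, and $\wh\cO$ and $\BB$
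have no higher cohomology on them. The ring $\BB(W)$ is $\xi$-torsionfree and
$\xi$-adically complete. Each $\BB(W)/\xi^e$ is a Banach $B_e$-algebra, and
$\BB(W)/\xi=\wh\cO(W)$. See \cite[\S\S4, 6]{Sch13}.
\item The functor $X\mapsto R\Gamma(X_\pe,\wh\cO)$ is an \'eh hypersheaf. Indeed, it is
the v-cohomology of the structure sheaf \cite[\S8]{Sch17}, and \'eh coverings are
v-coverings; see also \cite[\S\S3--4]{Guo19}. By (P1), the same holds for $\BB$.
\item Call $X=\Spa A$ \emph{small} if it has a map to a torus
$\Spa K\langle y_1^{\pm1},\dots,y_d^{\pm1}\rangle$ that is a composite of rational
embeddings and finite \'etale maps. Small affinoids cover every smooth space. Adjoining
all $p$-power roots of the $y_i$ gives an affinoid perfectoid $X_\infty$, with ring
$A_\infty$. The group $\Gamma=\mathbb{Z}^d$ acts on it, the $i$-th generator $\gamma_i$
multiplying $y_i^{1/p^r}$ by $\zeta_{p^r}$. The maps
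\[
R\Gamma(X_\pe,\wh\cO)\longrightarrow R\Gamma(\Gamma,A_\infty)\longleftarrow
R\Gamma(\Gamma,A)
\]
are isomorphisms. See \cite[Lemmas 4.5, 5.2, 5.5, 6.18]{Sch13}, and
\cite[Lemma 7.3]{BMS} for the passage from $\mathbb{Z}_p^d$ to $\mathbb{Z}^d$.
\end{enumerate}

The comparison map is evaluation on $\BB(W)/\xi^e$, which is a filtered union of
objects of the big site.

\begin{construction}\label{evaluation}
Let $X=\Spa A$, let $W\in X_\pe$ be affinoid perfectoid, and fix $e$. Consider the
subalgebras $C\subset\BB(W)/\xi^e$ with the following two properties:
\begin{itemize}
\item $C$ is the image of a continuous map from a Tate algebra over $B_e$;
\item the image $\bar C$ of $C$ in $\wh\cO(W)$ contains the image of $A$.
\end{itemize}
They form a directed set with union $\BB(W)/\xi^e$. We give them the quotient topology,
and the inclusions between them are continuous by the closed graph theorem. The kernel
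of $C\to\bar C$ is nilpotent, so $(\Spa\bar C,\Spa C)$ is an object of the big site of
$X$. Evaluation gives a map
\[
\RGi(X/B)\longrightarrow\colim_CR\Gamma\bigl((\Spa\bar C,\Spa C),\cO\bigr)
=\BB(W)/\xi^e,
\]
natural in $e$, $W$ and $X$. Passing to the limit over $e$ and $W$, and gluing over
affinoids, we obtain for every $X$ a $B$-linear map
\[
c_X\colon\RGi(X/B)\longrightarrow R\Gamma(X_\pe,\BB).
\]
No choices were made, so $c_X$ commutes with isomorphisms of pairs $(K,X)$. In
particular it is Galois equivariant.
\end{construction}

\begin{theorem}\label{proetale}
For quasi-compact quasi-separated $X$, the map $c_X$ induces an isomorphism
$\RGi(X/B)[1/\xi]\simeq R\Gamma(X_\pe,\BB_{\dR})$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to small affinoids.} The target is
$R\Gamma(X_\pe,\BB)[1/\xi]$, by the hypothesis on $X$. Choose an \'eh hypercovering of
$X$ by finite disjoint unions of small affinoids. Both sides of $c_X$ satisfy
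hyperdescent, and inverting $\xi$ commutes with totalizations in $D^{\ge0}$. So we may
assume that $X=\Spa A$ is small.

\emph{Step 2: reduction to functions.} The \'etale chart lifts to a smooth $B$-space $Y$
with $Y_1=X$ and with coordinates $y_i$. Put $\tilde A=\varprojlim_e\cO(Y_e)$, and let
$\Omega^\bullet_{\tilde A}$ be its continuous de Rham complex. Let $\OB(W)$ be the
completion of $\BB(W)[y]$ along the kernel of the map to $\wh\cO(W)$. It is a power
series ring over $\BB(W)$. We have $\OB/\xi=\wh\cO[[z]]$ on all of $X_\pe$, where
$z_i=y_i-\bar y_i$ and $\bar y_i$ is the image of $y_i$ in $\wh\cO$.

By \eqref{eq:coordinates}, the value of $L_Y(\cO)$ on $(\Spa\bar C,\Spa C)$ maps
naturally to $\OB(W)/\xi^e$. In particular $\OB$ is a sheaf of $\tilde A$-algebras.
Applying Construction \ref{evaluation} to $\cO\to L_Y(\Omega_Y^\bullet)$ gives a
commutative square
\[
\xymatrix{\RGi(X/B)\ar[r]^-{\sim}\ar[d]_{c_X}&\Omega^\bullet_{\tilde A}\ar[d]\\
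R\Gamma(X_\pe,\BB)\ar[r]^-{\sim}&
R\Gamma(X_\pe,\OB\otimes_{\tilde A}\Omega^\bullet_{\tilde A}).}
\]
The rows are isomorphisms by Theorem \ref{resolutions} and Lemma \ref{poincare}. The
right arrow is defined term by term, and each $\Omega^i_{\tilde A}$ is finite free. So it
suffices to show that $\tilde A\to R\Gamma(X_\pe,\OB)$ becomes an isomorphism after
inverting $\xi$.

\emph{Step 3: the calculation.} Let $t=\log[(1,\zeta_p,\zeta_{p^2},\dots)]$, which
generates $\xi B$. Put $y_i^\flat=(\bar y_i,\bar y_i^{1/p},\dots)$ and
\[
u_i=\log([y_i^\flat]/y_i)\in\OB(X_\infty).
\]
Then $\Gamma$ fixes $\tilde A$, and $\gamma_ju_i=u_i+\delta_{ij}t$. We obtain maps of
derived $\xi$-complete complexes
\[
R\Gamma(X_\pe,\OB)\longrightarrow R\Gamma(\Gamma,\OB(X_\infty))\longleftarrow
R\Gamma(\Gamma,\tilde A[[u]]).
\]
Modulo $\xi$ we have $u_i=-\log(1+z_i/\bar y_i)$, so $A[[u]]$ maps isomorphically onto
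the subring $A[[z]]$ of $A_\infty[[z]]$. Modulo $\xi$, the two maps are therefore
products of copies of the maps in (P3), indexed by the monomials in $z$. Hence both are
isomorphisms.

The complex $R\Gamma(\Gamma,\tilde A[[u]])$ is the Koszul complex of the operators
$\gamma_i-1$. With $\partial_i=\partial/\partial u_i$, Taylor's formula gives
\[
\gamma_i-1=t\partial_i\cdot\sum_{r\ge0}\frac{(t\partial_i)^r}{(r+1)!}.
\]
The series converges $t$-adically to an automorphism commuting with all the
$\partial_j$. After inverting $t$, our Koszul complex is thus isomorphic to that of the
$\partial_i$. By Lemma \ref{poincare}, the latter is a resolution of $\tilde A[1/t]$.
\end{proof}

\subsection{Torsion-freeness}
Let $\kappa$ be the residue field of $K$. A section $\kappa\to\cO_{K^\flat}$ embeds
$K_0=W(\kappa)[1/p]$ continuously and compatibly into $K$ and all the $B_e$. We use the
following theorem of Conrad--Gabber \cite[Corollary 13.16]{BMS}: \emph{every proper rigid
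space over $K$ is the fiber of a proper flat map $\cX\to S$ of rigid spaces over $K_0$ at
a point $\eta\in S(K)$.}

\begin{theorem}\label{free}
Let $X$ be proper over $K$. For a suitable coefficient field of $B$, there is an
isomorphism
\[
\RGi(X/B)\simeq\RGi(X/K)[[\xi]]
\]
of complexes over $B\simeq K[[\xi]]$. Consequently $H^i_{\mathrm{inf}}(X/B)$ is finite
free, and it vanishes for $i\notin[0,2\dim X]$.
\end{theorem}
\begin{proof}
\emph{Step 1: a flat lift.} Choose $\cX\to S=\Spa C$ and $\eta\colon C\to K$ as above.
After replacing $C$ by $C/\ker\eta$, we may assume that $\eta$ is injective. Then $C$ is a
domain, and $\eta$ avoids the singular locus, which is a proper Zariski closed subset. By
smoothness, $\eta$ lifts to compatible continuous maps $C\to B_e$. Nonzero elements of $C$
become units in $B$, so $C$ lies in a coefficient field. We obtain an isomorphism
$B\simeq K[[\xi]]$ of $C$-algebras, where $C$ acts on the right side through $\eta$.

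Put $Y_e=\cX\times_S\Spa B_e$. Flatness of $\cX\to S$ is preserved by extension of scalars
from $K_0$ to $K$, and hence to $B_e$ by the fiberwise criterion. The space $Y_e$ is the
pullback of $\cX_{B_e}\to S_{B_e}$ along a section. So $Y=(Y_e)$ is a flat $B$-space with
$Y_1=X$.

\emph{Step 2: the map.} Let $N^{k,m}=R\Gamma(\cX,\cP^{k,m}_{\cX/S})$, where principal parts
are formed relative to $S$. This is a bounded complex with finite cohomology over $C$. The
map $C\to K$ is flat, as it factors through the fraction field. So
$V^{k,m}=N^{k,m}\otimes_CK$ is perfect over $K$, and
\[
N^{k,m}\otimes_CB=V^{k,m}\otimes_KK[[\xi]]=V^{k,m}[[\xi]].
\]
Pullback maps this complex to $R\varprojlim_eR\Gamma(Y_e,\cP^{k,m}_{Y_e/B_e})$. The ideal
of $X$ in $Y^{k+1}$ is $\Delta+(\xi)$. By Theorem \ref{resolutions}(ii), the limit of these
targets over $m$ and $k$ is therefore $\RGi(X/B)$. The functor $(-)[[\xi]]$ is a product, so
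it commutes with limits. We obtain a $B$-linear map
\[
\varphi\colon V[[\xi]]\longrightarrow\RGi(X/B),\qquad
V=\Tot R\varprojlim_mV^{\bullet,m}.
\]

\emph{Step 3: reduction modulo $\xi$.} Both sides of $\varphi$ are derived $\xi$-complete.
By Proposition \ref{reduction}, the reduction of $\varphi$ is the pullback map
\[
V\longrightarrow\Tot R\Gamma(X,\wh\cO_{X^{\bullet+1}})=\RGi(X/K).
\]
It remains to show that this is an isomorphism. Put $C_K=C\wh\otimes_{K_0}K$, and form powers
of $\cX_K$ over $S_K$. For each $k$ we have
\begin{align*}
R\varprojlim_mV^{k,m}
&=R\varprojlim_m\bigl(R\Gamma(\cX_K,\cP^{k,m}_{\cX_K/S_K})\otimes^L_{C_K}K\bigr)\\
&=R\Gamma(\cX_K,\wh\cO_{\cX_K^{k+1}})\otimes^L_{C_K}K\\
&=R\Gamma(X,\wh\cO_{X^{k+1}}).
\end{align*}
The first equality is extension of the ground field in coherent cohomology. The second holds
because $\eta$ is a smooth point of $S_K$, so that $K$ is a perfect $C_K$-module. For the
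third, use the \v{C}ech complex of a finite affinoid covering of $\cX_K$. Its terms are
completions of noetherian flat $C_K$-algebras. They are therefore flat over $C_K$, and
completion commutes with passing to their fibers at $\eta$.

Thus $V=\RGi(X/K)$ and $\varphi$ is an isomorphism. The last assertion follows from
Proposition \ref{finite}.
\end{proof}

This completes the proof of Theorem \ref{main2}.

\end{document}
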